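\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{King walks avoiding a quadrant and a three-term equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou and Wallner expressed the generating function of king walks avoiding a quadrant in terms of quadrant walks and of algebraic series of degree $216$. Their proof relies on guessing and on heavy computer algebra. We give a short proof of their theorem, exact degrees included, that can be checked by hand.

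The problem is reduced to one linear equation with three terms. We first solve a multiplicative version of this equation, whose three factors are the roots of a small explicit cubic. This also yields compact formulas for the algebraic series.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Walks with small steps in the first quadrant have been studied systematically since~\cite{BMM}, and it is now known for which step sets their generating function is algebraic or D-finite; see~\cite{DEPR} for a uniform treatment. In 2016, Bousquet-M\'elou~\cite{BM16} raised the same questions for the three-quadrant cone
\[
\Cc=\{(i,j): i\ge 0 \text{ or } j\ge 0\}.
\]
For simple and diagonal walks, she found that the generating function becomes algebraic once one subtracts
\[
\tfrac13\big(Q(x,y)-x^{-2}Q(1/x,y)-y^{-2}Q(x,1/y)\big),
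\]
where $Q(x,y)$ counts quadrant walks with the same steps.

Bousquet-M\'elou and Wallner~\cite{BW} extended this to \emph{king walks}, which may use all eight small steps, and determined the degrees of the algebraic series involved. Their proof leads to a cubic equation containing four unknown univariate series. The method of~\cite{BMJ} then produces four polynomial relations between these series, with $72$ to $276$ terms each. The solution is guessed by counting walks up to length $2000$, simplified by a search for subfields, and checked by computer. The degrees are also obtained by computer.

Other approaches to walks in $\Cc$ use boundary value problems~\cite{RT}, winding angles~\cite{Budd}, or invariants~\cite{BM21}, but these papers do not cover king steps. Elvey Price~\cite{EP} used elliptic functions to determine the nature of the generating function for general small steps, as a function of $x$ and $y$. His classification does not address algebraicity in the length variable, nor the degrees. We know of no second proof of the theorem of~\cite{BW}.

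\medskip\noindent{\bf Main results.}
We prove this theorem in full (Theorem~\ref{thm:main}), using only formal power series and basic field theory. Let $Y$ be the power series root of the kernel. We show that a series $G(x)$, which essentially counts walks ending on a half-line, is characterized by
\[
G(x)+G(1/x)+G(Y)=1.
\]
We then define an auxiliary series $W(x)$ by prescribing the \emph{product} $W(x)W(1/x)W(Y)$. By a symmetry argument, the sum of the three factors and the sum of their reciprocals do not depend on $x$. This has two consequences: $W$ satisfies a cubic equation, and $G$ is a linear combination of $W$, $1$ and $1/W$. The two unknown coefficients of the cubic are found by setting $Y=x$. The degrees follow from the resulting formulas, by looking at constant terms and at traces.

Several ingredients come from earlier work. The reflection identity, the equation for $M$ and the four substitutions of Section~\ref{sec:three} are those of~\cite{BM16,BW}; we reprove what we need, and then perform a different elimination. Our series $G$ is $\tilde S+1/3$ in the notation of~\cite{BW}, where $\tilde S(x)$ and $\tilde S(1/x)$ are found to be two roots of a cubic with no quadratic term. Lemma~\ref{lem:inv} is a variant of the invariant lemmas of~\cite{BBMR,BM21}, which go back to Tutte~\cite{Tutte}. Finally, the three-term equation is a formal analogue of the linear equation of the $O(n)$ model on random maps at $n=1$. In that setting it is classical to form polynomial invariants, and to expand in a basis of homogeneous solutions~\cite{EK,EZJ}.

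\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:tools} fixes the notation and contains the lemma on invariants. The results are stated in Section~\ref{sec:results}. We derive the three-term equation in Section~\ref{sec:three}, solve it in Section~\ref{sec:alg}, and compute the degrees in Section~\ref{sec:deg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and basic tools}\label{sec:tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All walks start at $(0,0)$ and have steps in $\{-1,0,1\}^2\setminus\{(0,0)\}$. As in~\cite{BW}, a walk confined to $\Cc$ may not use the edge between $(-1,0)$ and $(0,-1)$. A walk of length $n$ ending at $(i,j)$ has weight $x^iy^jt^n$. We denote by $C(x,y)$ and $Q(x,y)$ the generating functions of walks confined to $\Cc$ and to the quadrant $\{i,j\ge0\}$, respectively. We write $\bx=1/x$ and $\by=1/y$, and $F_{i,j}$ for the coefficient of $x^iy^j$ in $F(x,y)$. The \emph{constant term} of a series is its coefficient of $t^0$.

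\subsection{The kernel and its root}
Let
\[
H(x)=x+1+\bx,\qquad \theta(x)=\frac{1-x}{1+x},\qquad \lambda=\frac{1+t}{t}.
\]
Note that $\theta(\bx)=-\theta(x)$ and $\theta^2=(H-3)/(H+1)$. The \emph{kernel} of the model is
\[
K(x,y)=1+t-tH(x)H(y).
\]
Let $Y=tH(x)+O(t^2)$ be the power series in $t$ defined by
\begin{equation}\label{Y}
(1+t)Y=tH(x)(1+Y+Y^2).
\end{equation}
Then $H(Y)=\lambda/H(x)$, and $K$ vanishes at $(x,Y)$, $(\bx,Y)$, $(Y,x)$ and $(Y,\bx)$.

\subsection{A lemma on invariants}
We use two rings of series in $t$:
\[
\Sc=\Q[[t,tH(x)]]\ \subset\ \Rc=\Q[[x,t\bx]].
\]
A series lies in $\Sc$ when, for each $n$, its coefficient of $t^n$ is a Laurent polynomial of degree at most $n$, symmetric in $x$ and $\bx$. By~\eqref{Y}, we have $Y\in\Sc$. Moreover, $Y$ equals $t\bx$ up to terms of degree at least $2$ in $x$ and $t\bx$. We can thus take $x$ and $Y$ as the two free variables of $\Rc$, and then
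\begin{equation}\label{t}
\Rc=\Q[[x,Y]],\qquad t=\frac{xY}{(1+x+x^2)(1+Y+Y^2)-xY}.
\end{equation}
Let $\iota$ be the involution of $\Rc$ that exchanges $x$ and $Y$. It fixes $t$.

\begin{lemma}\label{lem:inv}
A series of $\Sc$ that is fixed by $\iota$ belongs to $\Q[[t]]$.
\end{lemma}

\begin{proof}
Write the series as $\sum c_{ij}t^i(tH(x))^j$ and remove the terms with $j=0$. What remains is still fixed by $\iota$. In $\Q[[x,Y]]$, the term of lowest degree of $t^i(tH(x))^j$ is $x^iY^{i+j}$. If the remainder were non-zero, its homogeneous part of lowest degree would consist of monomials $x^iY^{i+j}$ with $j>0$, and would not be symmetric.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The king model: results}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theo}[{Bousquet-M\'elou and Wallner \cite[Thm.~4.1]{BW}}]\label{thm:main}
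Define $P$ and $M$ in $\Q[x,y][[t]]$ by requiring that
\[
\tfrac13Q(x,y)+P(x,y)\qquad\text{and}\qquad -\tfrac13\bx^2Q(\bx,y)+\bx M(\bx,y)
\]
count the king walks in $\Cc$ that end in the first quadrant and at a negative abscissa, respectively. (Exchanging $x$ and $y$ in the second series gives those ending at a negative ordinate.) Then
\begin{equation}\label{PM}
P(x,y)=\bx\big(M(x,y)-M(0,y)\big)+\by\big(M(y,x)-M(0,x)\big),
\end{equation}
and $M$ is the only solution in $\Q[x,y][[t]]$ of
\begin{multline}\label{eqM}
K(x,y)\big(2M(x,y)-M(0,y)\big)=\frac{2x}3-2t\by H(x)M(x,0)+t\by H(y)M(y,0)\\
+t(x-\bx)H(y)M(0,y)-t(1+\by^2-2\bx\by)M_{0,0}-t\by M_{1,0}.
\end{multline}
Both $P(x,y)$ and $M(x,y)$ are algebraic over $\Q(t,x,y)$, of degree $216$. The series $M(x,0)$ and $M(0,x)$ have degree $72$ over $\Q(t,x)$. The series $M_{0,0}$ and $M_{1,0}$ have degree $24$ over $\Q(t)$.
\end{theo}

Our proof gives explicit expressions for all the series on the right-hand side of~\eqref{eqM}.

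\subsection{Univariate series}
Let
\[
s=\frac{t(1+t)}{1-8t},\qquad p=\frac3{1-8t}.
\]
Let $\nu$, $\mu$, $\eps$ be the unique series of $\Q[[t]]$ with constant term $1$ such that
\begin{equation}\label{tower}
(1-\nu)(3+\nu)^3=256\,s\,\nu^3,\qquad \Phi(\mu,p)=0,\qquad \eps^2=\frac{\nu}{1-8t},
\end{equation}
where
\[
\Phi(w,z)=w^3-\nu w^2+\nu zw-z.
\]
They exist because, at $t=0$, the number $1$ is a simple root of each equation in turn. We denote by $\Phi_w$ the derivative of $\Phi$ in $w$, and set
\[
\KK=\Q(t),\qquad \LL=\KK(\nu,\mu,\eps),\qquad D=6\mu-\nu(1+\mu^2),\qquad E=\Phi_w(\mu,p).
\]
Both $D$ and $E$ have constant term $4$.

\begin{prop}\label{prop:uni}
The series $F_0:=1+2tM_{0,0}$ and $F_1:=1+2t-6t^2M_{1,0}$ are given by
\begin{equation}\label{F}
F_0=\frac{24\eps^3(1+4t)(1-\mu^3/p)}{DE},\qquad
F_1=\frac{(p/\mu+\nu\mu)E}{3\eps^3D}-\frac{1-2t}3F_0.
\end{equation}
\end{prop}

For instance, modulo $t^4$ we have $\nu=1-4t-36t^3$, $\mu=1+2t+12t^2+72t^3$ and $\eps=1+2t+14t^2+82t^3$. This gives $F_0=1+2t^2+4t^3+O(t^4)$, and indeed one walk of length $1$ and two walks of length $2$ end at $(-1,0)$.

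\subsection{Bivariate series}
We encode $M(0,x)$ and $M(x,0)$ by
\begin{equation}\label{GR}
G(x)=\frac{x+txH(x)M(0,x)-tM_{0,0}}{x-\bx},\qquad R(x)=tH(x)\big(M(x,0)-M_{0,0}\big).
\end{equation}
Consider the rational function
\begin{equation}\label{Pi}
\Pi(x)=-\frac{\theta(x)^2\,\theta(Y)^2}{1-8t}
=-\frac1{1-8t}\cdot\frac{H(x)-3}{H(x)+1}\cdot\frac{1+t-3tH(x)}{1+t+tH(x)}.
\end{equation}
At $t=0$, the cubic $\Phi(w,\Pi(x))$ reduces to $(w-1)(w^2-\theta(x)^2)$. Hence it has a unique root $W(x)\in\Q(x)[[t]]$ with constant term $\theta(x)$.

\begin{prop}\label{prop:bi}
We have
\begin{equation}\label{Gsol}
G(x)=-\frac{(W(x)-\mu)^2}{D\,W(x)}
\end{equation}
and
\begin{equation}\label{Rsol}
3R(x)=\rho(x)+\bx\Big(\frac{\lambda}{H(x)}-1\Big)-3tM_{1,0}-t\Big(2H(x)+\frac\lambda{H(x)}\Big)M_{0,0},
\end{equation}
where
\begin{equation}\label{rho}
\rho(x)=\gamma(x)\,\frac{\Pi(x)-\mu^2W(x)}{\Phi_w(W(x),\Pi(x))}
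\end{equation}
and $\gamma(x)$ is the non-zero element of $\LL(x)$ given by~\eqref{gamma}.
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The king model: a three-term equation}\label{sec:three}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Reflection}
We shift coordinates by $(1,1)$. For $(i,j)\in\Z^2$, let $c(i,j)=C_{i-1,j-1}$, which vanishes if $i,j\le0$. Let $q(i,j)=Q_{i-1,j-1}$ for $i,j\ge1$, and extend $q$ to a function on $\Z^2$ that is odd in each variable. With $a=c-q/3$, we have $a(i,j)=a(j,i)$ and
\[
P(x,y)=\sum_{i,j\ge1}a(i,j)x^{i-1}y^{j-1},\qquad M(x,y)=\sum_{i\ge0,\,j\ge1}a(-i,j)x^iy^{j-1}.
\]

For a function $f$ on $\Z^2$, let $Kf(i,j)$ be $f(i,j)$ minus $t$ times the sum of $f$ over the eight neighbours of $(i,j)$. On generating functions, this is multiplication by $K(x,y)$. The forbidden edge now joins $(0,1)$ to $(1,0)$. Removing the last step of a walk thus shows that, off the axes, $Kc$ is the indicator function of $(1,1)$. Hence the function
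\[
d(i,j)=c(i,j)-c(-i,j)-c(i,-j)+c(-i,-j)
\]
vanishes on the axes, and $Kd$ is the indicator function of $(1,1)$ on $\{i,j\ge1\}$. This is the recursion that defines $q$, so $d=q$. Since $q(i,j)-q(-i,j)-q(i,-j)=3q(i,j)$, we obtain
\begin{equation}\label{refl}
a(i,j)=a(-i,j)+a(-j,i)\qquad(i,j\ge1),
\end{equation}
which is~\eqref{PM}.

\subsection{The equation for $M(x,y)$}
Let $b(i,j)$ be the coefficient of $x^iy^j$ in the series $y(2M(x,y)-M(0,y))$. Thus $b(0,j)=a(0,j)$ and $b(i,j)=2a(-i,j)$ for $i,j\ge1$, and $b$ vanishes elsewhere. Let
\[
T(y)=yH(y)M(0,y)-M_{0,0}=\sum_{j\ge1}\big(a(0,j-1)+a(0,j)+a(0,j+1)\big)y^j.
\]
Four regions contribute to the generating function of $Kb$.
\begin{itemize}
\item The row $j=0$ contributes $-tH(x)(2M(x,0)-M_{0,0})=-2R(x)-tH(x)M_{0,0}$.
\item The half-line $i=-1$, $j\ge1$ contributes $-t\bx T(y)$.
\item The region $i,j\ge1$ contributes $2xy/3+txT(y)$. Indeed, in this region $Ka(-i,j)$ is $1/3$ if $i=j=1$ and $0$ otherwise. The second term arises because $b(0,j)$ is $a(0,j)$ rather than $2a(0,j)$.
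\item For $i=0$ and $j\geq 1$ we have
\[
a(0,j)=t\,a(0,j-1)+t\,a(0,j+1)+t\sum_{\ell}\big(a(-1,\ell)+a(1,\ell)\big),
\]
the sum being over $\ell\ge1$ with $|\ell-j|\le1$. (This holds for $c$, as the condition $\ell\ge1$ excludes the forbidden edge, and it holds for $q$ by oddness.) By~\eqref{refl}, we get $Kb(0,j)=t\sum_\ell a(-\ell,1)$. The contribution is $R(y)-tM_{1,0}$.
\end{itemize}
Altogether,
\begin{multline}\label{eqT}
yK(x,y)\big(2M(x,y)-M(0,y)\big)\\
=\frac{2xy}3+t(x-\bx)T(y)+R(y)-2R(x)-tM_{1,0}-tH(x)M_{0,0}.
\end{multline}
Expanding $T$ and $R$ and dividing by $y$ gives~\eqref{eqM}. This equation expresses the coefficient of $t^n$ in $2M(x,y)-M(0,y)$, and hence in $M(x,y)$, in terms of the previous ones. So its solution is unique.

\subsection{Cancelling the kernel}
Since $tT(y)=(y-\by)G(y)-y$, the right-hand side of~\eqref{eqT} is
\begin{equation}\label{Z}
Z(x,y):=\bx y-\frac{xy}3+(x-\bx)(y-\by)G(y)+R(y)-2R(x)-tM_{1,0}-tH(x)M_{0,0}.
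\end{equation}

\begin{lemma}\label{lem:three}
The series $G(x)$ is the only element of $\frac{x^2}{1-x^2}\,\Q[x][[t]]$ such that
\begin{equation}\label{three}
G(x)+G(\bx)+G(Y)=1.
\end{equation}
Moreover, \eqref{Rsol} holds with
\begin{equation}\label{rhoG}
\rho(x):=(x-\bx)(Y-1/Y)\big(G(Y)-G(\bx)\big).
\end{equation}
\end{lemma}

\begin{proof}
The series $G$ has the stated form because $T(x)$ is a multiple of $x$. Since $M$ has polynomial coefficients, \eqref{eqT} shows that $Z$ vanishes at $(x,Y)$, $(\bx,Y)$, $(Y,x)$ and $(Y,\bx)$. With $\xi=x-\bx$ and $\eta=Y-1/Y$, we thus have in $\Q(x)((t))$
\begin{align*}
0=Z(x,Y)-Z(\bx,Y)&=-\tfrac43\xi Y+2\xi\eta\, G(Y)-2\big(R(x)-R(\bx)\big),\\
0=Z(Y,x)-Z(Y,\bx)&=\xi/Y-\tfrac13\xi Y+\xi\eta\big(G(x)+G(\bx)\big)+R(x)-R(\bx).
\end{align*}
Adding half the first line to the second gives~\eqref{three}. Next, $2Z(x,Y)+Z(Y,x)=0$ reads
\[
3R(x)=2\bx Y+x/Y-xY+\xi\eta\big(2G(Y)+G(x)\big)-3tM_{1,0}-t\big(2H(x)+H(Y)\big)M_{0,0}.
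\]
Eliminating $G(x)$ by~\eqref{three} gives~\eqref{Rsol}, because $2\bx Y+x/Y-xY+\xi\eta=\bx(H(Y)-1)$.

Finally, suppose that two solutions of~\eqref{three} differ by $\delta(x)=t^nxh(x)/(x-\bx)+O(t^{n+1})$, where $h$ is a non-zero polynomial. Then $\delta(Y)=O(t^{n+1})$, so the coefficient of $t^n$ in $\delta(x)+\delta(\bx)+\delta(Y)$ is $(xh(x)-\bx h(\bx))/(x-\bx)$. This is not zero, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The king model: algebraicity}\label{sec:alg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A multiplicative equation}
The following proposition is the heart of the proof. We write $u=\theta(x)$ and $v=\theta(Y)$.

\begin{prop}\label{prop:W}
The series $W(x)/\theta(x)$ belongs to $1+t\,\Q[x][[t]]$, and the three roots of $\Phi(w,\Pi(x))$ are
\[
W_1=W(x),\qquad W_2=W(\bx),\qquad W_3=W(Y).
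\]
Moreover,
\begin{equation}\label{vdm}
(W_1-W_2)(W_1-W_3)(W_2-W_3)=2\eps^3(1+4t)\,uv\,(v^2-u^2).
\end{equation}
\end{prop}

\begin{proof}
We construct three series with product $\Pi$, and then identify their other symmetric functions.

\smallskip\noindent\emph{The product.}
There is a unique series $f(x)=1+\sum_{n\ge1}f_n(x)t^n$, with $f_n$ a polynomial of degree at most $n$, such that
\[
f(x)f(\bx)f(Y)=\frac{\theta(Y)}{1-8t}.
\]
Indeed, for any $f$ of this form both sides lie in $\Sc$ and have constant term $1$. The coefficient of $t^n$ on the left is $f_n(x)+f_n(\bx)+f_n(0)$, plus terms determined by $f_1,\dots,f_{n-1}$. Every symmetric Laurent polynomial of degree at most $n$ can be written as $f_n(x)+f_n(\bx)+f_n(0)$ in exactly one way.

Define
\[
W_1=uf(x),\qquad W_2=-uf(\bx),\qquad W_3=vf(Y).
\]
These are the values of $\theta f$ at $x$, $\bx$ and $Y$. They are units of $\Rc$, and their product is $\Pi=-u^2v^2/(1-8t)$.

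\smallskip\noindent\emph{Two invariants.}
Let
\[
A=W_1+W_2+W_3,\qquad B=\frac1{W_1}+\frac1{W_2}+\frac1{W_3}.
\]
For $i\ge0$, the fractions $\theta(x)^{\pm1}(x^i-\bx^i)$ are symmetric Laurent polynomials of degree at most~$i$. As $f$ and $1/f$ lie in $\Q[[t,tx]]$, it follows that $A$ and $B$ lie in $\Sc$. The involution $\iota$ exchanges $W_1$ and $W_3$ and fixes $\Pi$. Hence it fixes $W_2$, and so it fixes $A$ and $B$. By Lemma~\ref{lem:inv}, these two series belong to $\Q[[t]]$. Their constant term is $1$.

Thus the $W_i$ are the roots of $w^3-Aw^2+B\Pi w-\Pi$, whose discriminant is
\begin{equation}\label{disc}
-\Pi\,\big(4B^3\,\Pi^2-(A^2B^2+18AB-27)\,\Pi+4A^3\big).
\end{equation}

\smallskip\noindent\emph{The diagonal.}
Set $Y=x$ in $\Rc=\Q[[x,Y]]$. Then $W_1$ and $W_3$ become equal, and~\eqref{disc} vanishes. Take $r=1/H(x)=x+O(x^2)$ as the variable of $\Q[[x]]$. By~\eqref{t} and~\eqref{Pi}, the series $t$, $s$ and $\Pi$ become
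\[
t=\frac{r^2}{1-r^2},\qquad s=\frac{r^2}{(1-r^2)(1-9r^2)},\qquad \pi(r)=-\frac{(1-r)(1-3r)}{(1+r)(1+3r)}.
\]
In particular, $A$ and $B$ become even series in $r$. So the quadratic factor of~\eqref{disc} has the two distinct roots $\pi(r)$ and $\pi(-r)$. Their product is $1$ and their sum is $-2-64s$. The product gives $A^3=B^3$, hence $A=B$. The sum then gives
\[
A^4+18A^2-27=-4A^3(2+64s),\qquad\text{that is,}\qquad (1-A)(3+A)^3=256\,sA^3.
\]
Therefore $A=B=\nu$. The cubic is $\Phi(w,\Pi)$, and $W=\theta f$.

\smallskip\noindent\emph{The discriminant.}
In terms of $u$ and $v$, the equation $K(x,Y)=0$ reads
\[
u^2v^2+1-8t=(1+4t)(u^2+v^2).
\]
Hence
\begin{align*}
(1-8t)^2\big(\Pi^2+(2+64s)\Pi+1\big)&=(u^2v^2+1-8t)^2-4(1+4t)^2u^2v^2\\
&=(1+4t)^2(u^2-v^2)^2.
\end{align*}
So the discriminant~\eqref{disc}, which equals $-4\nu^3\Pi(\Pi^2+(2+64s)\Pi+1)$, is the square of the right-hand side of~\eqref{vdm}. The sign is read off at $t=0$, where the roots are $u$, $-u$ and $1$.
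\end{proof}

\subsection{Back to $G(x)$ and $R(x)$}
Let $\zeta$ be a primitive cube root of unity and $\kappa=\zeta-\bar\zeta$, so that $\kappa^2=-3$. The coefficients of $G$ and of the $W_i$ are regular at $x=\zeta$. At this point
\[
H=0,\qquad Y=0,\qquad u=-\kappa,\qquad v=1,\qquad \Pi=p.
\]
Hence the roots of $\Phi(w,p)$ are $\alpha:=W(\zeta)$, $\beta:=W(\bar\zeta)$ and $W(0)$. The last one has constant term $1$, so $W(0)=\mu$.

\begin{proof}[Proof of Proposition~\ref{prop:bi}]
With $f=W/\theta$ as above, the right-hand side of~\eqref{Gsol} can be written in two ways:
\[
-\frac1D\Big(W(x)-2\mu+\frac{\mu^2}{W(x)}\Big)=-\frac{\big((1-x)f(x)-(1+x)\mu\big)^2}{D\,f(x)\,(1-x^2)}.
\]
The first form shows that it satisfies~\eqref{three}, since $\sum W_i=\sum1/W_i=\nu$. The second shows that it lies in $\frac{x^2}{1-x^2}\Q[x][[t]]$, since $f(0)=\mu$. By Lemma~\ref{lem:three}, it equals $G(x)$.

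It follows that
\[
G(Y)-G(\bx)=\frac{W_2-W_3}D\Big(1-\frac{\mu^2}{W_2W_3}\Big)=\frac{(W_2-W_3)(\Pi-\mu^2W_1)}{D\,\Pi}.
\]
Now use~\eqref{vdm}, together with $(W_1-W_2)(W_1-W_3)=\Phi_w(W_1,\Pi)$ and $(Y-1/Y)v=3-H(Y)$. This turns~\eqref{rhoG} into~\eqref{rho}, with
\begin{equation}\label{gamma}
\gamma(x)=\frac{2\eps^3(1+4t)(x-\bx)\big(3-H(Y)\big)\,u\,(v^2-u^2)}{D\,\Pi(x)}.
\end{equation}
This is a non-zero element of $\LL(x)$, because $H(Y)$ and $v^2$ are rational in $x$ and $t$.
\end{proof}

\subsection{The series $M_{0,0}$ and $M_{1,0}$}
These are obtained from the value and the derivative of $G$ at $\zeta$.

\begin{proof}[Proof of Proposition~\ref{prop:uni}]
We have $\alpha+\beta+\mu=\nu$ and $\alpha\beta\mu=p$. At $x=\zeta$, identity~\eqref{vdm} reads
\begin{equation}\label{ab}
(\alpha-\beta)E=-8\kappa\eps^3(1+4t).
\end{equation}
By~\eqref{GR}, $G(\zeta)=(\kappa-F_0)/(2\kappa)$ and $G(\bar\zeta)=(\kappa+F_0)/(2\kappa)$. Hence, by~\eqref{Gsol},
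\[
F_0=\kappa\big(G(\bar\zeta)-G(\zeta)\big)=\frac{\kappa(\alpha-\beta)}D\Big(1-\frac{\mu^2}{\alpha\beta}\Big),
\]
and~\eqref{ab} gives the first formula.

Let $\partial=x\,\frac d{dx}$ and $m=\zeta M(0,\zeta)$. At $x=\zeta$ we have $\partial H=\kappa$ and $\partial(x-\bx)=-1$. Applying $\partial$ to $(x-\bx)G(x)$ in~\eqref{GR} gives $\kappa\,\partial G(\zeta)-G(\zeta)=\zeta+t\kappa m$, that is,
\[
tm=\partial G(\zeta)-\tfrac12-\tfrac16F_0.
\]
On the other hand, set $y=\zeta$ in~\eqref{eqT} and extract the coefficient of $x^0$. Since $R(\zeta)=0$ and $R(0)=tM_{1,0}$, we find $(1+t)m=-t(M_{0,0}+3M_{1,0})$. Eliminating $m$ yields
\begin{equation}\label{F1}
F_1+\tfrac13(1-2t)F_0=2(1+t)\,\partial G(\zeta).
\end{equation}
It remains to compute $\partial G(\zeta)$. Differentiating~\eqref{Pi}, the equation $\Phi(W,\Pi)=0$, and~\eqref{Gsol}, we obtain at $x=\zeta$
\[
\partial\Pi=-\frac{4\kappa p(1+4t)}{3(1+t)},\qquad
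\partial W=\frac{(1-\nu\alpha)\,\partial\Pi}{(\alpha-\beta)(\alpha-\mu)},\qquad
\partial G=-\frac{\alpha^2-\mu^2}{D\alpha^2}\,\partial W.
\]
Now $\Phi(\alpha,p)=0$ means that $p(1-\nu\alpha)=-\alpha^2(\beta+\mu)$. Therefore
\[
2(1+t)\,\partial G(\zeta)=-\frac{8\kappa(1+4t)(\alpha+\mu)(\beta+\mu)}{3D(\alpha-\beta)}=\frac{(p/\mu+\nu\mu)E}{3\eps^3D},
\]
by~\eqref{ab} again. With~\eqref{F1}, this is the second formula.
\end{proof}

Algebraicity is now established. The series $M_{0,0}$ and $M_{1,0}$ lie in $\LL$, and $M(x,0)$ and $M(0,x)$ lie in $\LL(x,W(x))$. By~\eqref{PM} and~\eqref{eqM}, the series $M(x,y)$ and $P(x,y)$ lie in $\LL(x,y,W(x),W(y))$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The king model: exact degrees}\label{sec:deg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that these three fields have degrees $24$, $72$ and $216$, and that each of the six series generates the field in which we have just placed it. We will use twice the fact that degrees of rational functions multiply under composition.

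\subsection{Univariate series}

\begin{prop}\label{prop:24}
We have $[\LL:\KK]=24$ and $\LL=\KK(M_{0,0})=\KK(M_{1,0})$.
\end{prop}

\begin{proof}
Write the quartic equation of~\eqref{tower} as
\[
(3+\nu)^3=t\cdot\frac{256(1+t)\nu^3}{(1-8t)(1-\nu)}.
\]
The fraction equals $(-12)^3$ at $(t,\nu)=(0,-3)$. By the implicit function theorem, the quartic has a root $\nu'=-3-12t^{1/3}+\cdots$ in $\Q[[t^{1/3}]]$. This root has degree $3$ over $\Q((t))$, so the quartic can only be reducible over $\KK$ if its fourth root $\nu$ is rational in $t$. But then $s$, a rational function of degree $4$ in $\nu$, could not have degree $2$ in $t$. Hence $[\KK(\nu):\KK]=4$, and $\nu\mapsto\nu'$ embeds $\KK(\nu)$ in $\Q((t^{1/3}))$.

Under this embedding, $\Phi(w,p)$ becomes a monic cubic over $\Q[[t^{1/3}]]$, which reduces at $t=0$ to
\begin{equation}\label{eis}
w^3+3w^2-9w-3.
\end{equation}
This polynomial has no rational root, by Eisenstein's criterion. So $\mu$ has degree $3$ over $\KK(\nu)$. The signs of~\eqref{eis} at $-5,-1,0,3$ alternate, so its roots are real and simple. Hence our embedding extends to an embedding of $\KK(\nu,\mu)$ in $\mathbb R((t^{1/3}))$. In the latter field $\nu'/(1-8t)=-3+\cdots$ is not a square. So $\eps\notin\KK(\nu,\mu)$, and $[\LL:\KK]=4\cdot3\cdot2$.

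The series $F_0$ and $F_1$ have constant term $1$. To prove that each of them generates $\LL$, it suffices to show that this fails for their images under any $\KK$-embedding of $\LL$ in the field of complex Puiseux series, other than the inclusion. The equations~\eqref{tower} are monic up to sign, so the images of $\nu,\mu,\eps$ involve no negative power of $t$. Their constant terms $(\nu_0,\mu_0,\eps_0)$ solve~\eqref{tower} at $t=0$. Only the inclusion gives $(1,1,1)$. We evaluate~\eqref{F} at $t=0$ in the remaining cases.
\begin{itemize}
\item If $(\nu_0,\mu_0,\eps_0)=(1,1,-1)$, then $F_0=F_1=-1$.
\item If $\nu_0=1$ and $\mu_0^2=-3$, then $\eps_0=\pm1$ and
\[
D=2+6\mu_0,\qquad E=-6-2\mu_0,\qquad 1-\mu^3/p=1+\mu_0,\qquad p/\mu+\nu\mu=0.
\]
Thus $|F_0|^2=24^2\cdot4/(112\cdot48)=3/7$ and $|F_1|^2=1/21$.
\item If $\nu_0=-3$, then $\mu_0$ is a simple real root of~\eqref{eis}. Hence $\mu_0$, $E$ and $D=3(1+\mu_0)^2$ are real and non-zero. As $\eps_0^2=-3$, both $F_0$ and $F_1$ have real part $0$.
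\end{itemize}
The value $1$ never occurs.
\end{proof}

\subsection{Bivariate and trivariate series}

\begin{lemma}\label{lem:irr}
Let $\LL'$ be an extension of $\LL$ over which $x$ is transcendental. Then $\Phi(w,\Pi(x))$ is irreducible over $\LL'(x)$.
\end{lemma}

\begin{proof}
A root $w\in\LL'(x)$ would satisfy $\Pi(x)=w^2(w-\nu)/(1-\nu w)$. The right-hand side has degree $3$ in $w$, since $\nu^2\neq1$. But by~\eqref{Pi}, the degree of $\Pi$ in $x$ is $4$, which is not a multiple of~$3$.
\end{proof}

Hence $\LL(x,W(x))$ has degree $72$ over $\KK(x)$. Taking $\LL'=\LL(y,W(y))$, we see that the field $\LL(x,y,W(x),W(y))$ has degree $216$ over $\KK(x,y)$.

For $\varphi$ algebraic over $\KK(x,y)$, let $\av\varphi$ be the mean of its conjugates over $\overline\KK(x,y)$, where $\overline\KK$ is the algebraic closure of $\KK$. This normalized trace is $\overline\KK(x,y)$-linear. By Lemma~\ref{lem:irr}, the conjugates of $W(x)$ are $W_1,W_2,W_3$. So~\eqref{three} and~\eqref{rho} give
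\begin{equation}\label{means}
\av{G(x)}=\tfrac13,\qquad \av{\rho(x)}=0,
\end{equation}
the latter by Lagrange's identity $\sum_iW_i^k/\Phi_w(W_i,\Pi)=0$ for $k=0,1$. Since $G\ne1/3$ and $\rho\ne0$, neither $G(x)$ nor $R(x)$ belongs to $\LL(x)$.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\varphi$ be one of $M(0,y)$, $M(x,0)$, $M(x,y)$, $P(x,y)$. Adjoining an indeterminate does not change degrees, so we work over $\KK(x,y)$ in all four cases. Let $\sigma$ be an automorphism of the algebraic closure of $\KK(x,y)$ that fixes $\varphi$ and every element of $\KK(x,y)$. We must show that $\sigma$ is the identity on $\LL$, and that it fixes $W(y)$ in the first case, $W(x)$ in the second, and both in the last two.

\smallskip\noindent\emph{The field $\LL$.}
Since $\sigma$ preserves $\overline\KK(x,y)$, it fixes $\av\varphi$. We insert~\eqref{means} successively in~\eqref{GR}, \eqref{Rsol}, \eqref{eqT}--\eqref{Z} and~\eqref{PM}. Up to additive terms in $\KK(x,y)$, this gives
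\begin{align*}
\av{yM(0,y)}&\equiv\frac{M_{0,0}}{H(y)},&
\av{M(x,0)}&\equiv\frac{M_{0,0}}3\Big(1-\frac\lambda{H(x)^2}\Big)-\frac{M_{1,0}}{H(x)},\\
\av{yM(x,y)}&\equiv\frac{M_{0,0}}3\Big(\frac1{H(x)}+\frac1{H(y)}\Big),&
\av{xyP(x,y)}&\equiv-\frac{M_{0,0}}3\Big(\frac1{H(x)}+\frac1{H(y)}\Big).
\end{align*}
In each case $\sigma$ must fix $M_{0,0}$. (For $M(x,0)$, note that $1-\lambda/H(x)^2$ and $1/H(x)$ are linearly independent over $\overline\KK$.) By Proposition~\ref{prop:24}, $\sigma$ is the identity on $\LL$.

\smallskip\noindent\emph{The bivariate series.}
A cubic extension is generated by any element outside its base field. Thus $G(y)$ generates $\LL(y,W(y))$ over $\LL(y)$, and $R(x)$ generates $\LL(x,W(x))$ over $\LL(x)$. This settles the cases of $M(0,y)$ and $M(x,0)$.

\smallskip\noindent\emph{The trivariate series.}
By~\eqref{GR}, \eqref{eqT}--\eqref{Z} and~\eqref{PM}, we have, now up to additive terms in $\LL(x,y)$,
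\begin{align*}
2yK(x,y)M(x,y)&\equiv-2R(x)+\Big[R(y)+\Big(\frac\lambda{H(y)}-1-2\bx\Big)(y-\by)G(y)\Big],\\
2xyK(x,y)P(x,y)&\equiv\psi(y,x)+\psi(x,y),
\end{align*}
where
\[
\psi(x,y)=\Big(2x+1-\frac\lambda{H(y)}\Big)(y-\by)G(y)-R(y).
\]
So in both cases $\sigma$ fixes a sum $\varphi_1+\varphi_2$, with $\varphi_1\in\LL(x,y,W(x))$ and $\varphi_2\in\LL(x,y,W(y))$. Neither summand lies in $\LL(x,y)$. We know this for $R(x)$. The bracket and $\psi(x,y)$ are Laurent polynomials in $x$, and one of their coefficients is $\pm2(y-\by)G(y)$, which is not in $\LL(y)$.

Let $\LL'=\LL(x,W_1,W_2,W_3)$. Then $\sigma\varphi_2-\varphi_2=\varphi_1-\sigma\varphi_1$ belongs to $\LL'(y)$. By Lemma~\ref{lem:irr}, applied to the variable $y$, the elements $W(y)$ and $\sigma W(y)$ are conjugate over $\LL'(y)$. Hence so are $\varphi_2$ and $\sigma\varphi_2$. Two conjugates that differ by an element of the base field are equal, as one sees by taking traces. Thus $\sigma$ fixes both $\varphi_1$ and $\varphi_2$. Each of them generates its cubic extension of $\LL(x,y)$, so $\sigma$ fixes $W(x)$ and $W(y)$.
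\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final comments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proof accounts for each factor in $216=4\cdot2\cdot3^3$. The factor $4$ comes from the coefficient $\nu$ of the cubic; the quartic series of~\cite[Sec.~4.1]{BW} is $(1-\nu)/(3+\nu)$. The factor $2$ comes from the square root of the discriminant. The three factors $3$ come from the values of the single series $W$ at $0$, $x$ and $y$.

A similar algebraicity property is conjectured in~\cite{BW} for four more step sets. Our argument uses the invariance of the steps under $x\mapsto\bx$ and under the exchange of $x$ and $y$. None of these four models has both symmetries, and we make no claim about them.

\end{document}
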